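# The Ellers–Murray conjecture on blocks of centraliser algebras: counterexamples and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellers and Murray conjectured that, in characteristic $p$, the block idempotents of the centraliser of $S_l$ in $FS_n$ are the nonzero products of a block idempotent of $FS_n$ and one of $FS_l$. We prove the conjecture for $p=2,3$ and disprove it for every $p\ge5$. More precisely, it holds for all $l,n$ with $n-l=m$ if and only if $p\le3$ or $m\le6$. For each $p\ge5$, a single product can split into arbitrarily many blocks.

## 1. Introduction

Let $F$ be a field of characteristic $p>0$, and let $(FS_n)^{S_l}$ be the centraliser of $S_l$ in $FS_n$. If $e$ and $f$ are block idempotents of $FS_n$ and $FS_l$, then $ef$ is a central idempotent of this algebra. Ellers and Murray [EM2] proposed the following extension of Nakayama's conjecture, for all $p$ and $m$; see also [FP].

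**EM$(p,m)$.** *Whenever $n-l=m$, every nonzero product $ef$ is a block idempotent of $(FS_n)^{S_l}$.*

Ellers and Murray proved this for $m\le3$ [EM1, EM2]. Fayers and Putignano [FP] proved that $ef$ is a block idempotent when the associated skew diagrams have no repeated residue. To my knowledge these are the best previous results, and the conjecture was open for every prime.

**Theorem A.** *EM$(p,m)$ is true if and only if $p\le3$ or $m\le6$.*

**Theorem B.** *Let $p\ge5$ and $w\ge1$. There are $l,n,e,f$, with $e$ of defect zero, such that $ef$ is a sum of at least $w+1$ block idempotents of $(FS_n)^{S_l}$.*

One counterexample has $p=5$, $l=9$ and $n=16$ (Example 3.3). Whenever the conjecture fails, the centre of $(FS_n)^{S_l}$ is not generated by $Z(FS_n)$ and $Z(FS_l)$, because the algebra $efZ(FS_n)Z(FS_l)$ is local. We do not classify all blocks in the range where the conjecture fails.

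**Method.** Mathas [M] proves a modular restriction theorem for Specht modules by defining filtrations and maps integrally and checking their properties in the semisimple case, where seminormal forms are available. We use this idea twice.

* In §3, sublattices cut out by the semisimple branching rule produce new central idempotents.
* In §4, we evaluate an integral bimodule map in the semisimple case. Its value is a Hankel determinant that is a $p$-adic unit. This lets us transport composition factors between different centraliser algebras.

The resulting reductions (§5) are in the spirit of Scopes [S] and Chuang–Rouquier [CR]. We complete the proof combinatorially in §§6–7.

## 2. Preliminaries

### Partitions

We use standard facts from [JK]. The node $(r_1,r_2)$ lies on the *diagonal* $r_2-r_1$, and its *residue* is this number modulo $p$. Let $d_x(\nu)$ be the number of nodes of a partition $\nu$ on diagonal $x$.

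The *bead set* of $\nu$ is $\mathcal B(\nu)=\{\nu_r-r:r\ge1\}$, and the *runners* are the congruence classes modulo $p$. Moving a bead from $x$ to a vacant position $y>x$ adds one node to each diagonal in $(x,y]$.

For partitions $\lambda,\mu$ put $D_x=d_x(\lambda)-d_x(\mu)$. Then $\mu\subseteq\lambda$ if and only if all $D_x\ge0$. With brackets denoting truth values,
$$D_{x+1}-D_x=[x\in\mathcal B(\mu)]-[x\in\mathcal B(\lambda)].\tag{1}$$

The *content* of a set of nodes is the vector $(\alpha_j)_{j\in\mathbb Z/p}$ counting its nodes of each residue. Put $\delta=(1,\dots,1)$. Two partitions lie in the same block exactly when they have the same content. They have the same $p$-core exactly when their contents differ by a multiple of $\delta$, and that multiple is the difference of their weights.

If $\nu$ has content $\alpha$, its number of addable $j$-nodes minus its number of removable $j$-nodes is
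$$k_j(\nu)=[j=0]-2\alpha_j+\alpha_{j-1}+\alpha_{j+1}.\tag{2}$$

A *pair* $\lambda/\mu$ consists of partitions $\mu\subseteq\lambda$, and its *shape* is $\lambda\setminus\mu$. A node of the shape is *outer* if it is removable from $\lambda$, and *inner* if it is addable to $\mu$.

A *family* is the set of all pairs with prescribed contents for $\mu$ and $\lambda$. For a family we write $l=|\mu|$, $n=|\lambda|$ and $m=n-l$. We let $\beta$ be the content of its shapes and put
$$b_j=k_j(\mu)-k_j(\lambda)=2\beta_j-\beta_{j-1}-\beta_{j+1}.$$

### The centraliser algebra

Let $\mathcal O$ be a complete discrete valuation ring with residue field $\mathbb F=\overline{\mathbb F}_p$ and fraction field $K$ of characteristic zero. Put $C_{l,n}=(\mathcal OS_n)^{S_l}$. This algebra has a basis of orbit sums, so its construction commutes with base change. We have
$$K\otimes C_{l,n}\cong\prod_{\lambda/\mu}\operatorname{End}_K(V^{\lambda/\mu}),\qquad V^{\lambda/\mu}=\operatorname{Hom}_{KS_l}(S^\mu,S^\lambda).$$

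Let $z_\nu$ be the primitive central idempotent of $\mathbb QS_{|\nu|}$ labelled by $\nu$. For a set $Y$ of pairs put $z_Y=\sum_{\lambda/\mu\in Y}z_\lambda z_\mu$.

Central idempotents lift from $\mathbb F\otimes C_{l,n}$ to $C_{l,n}$. So the blocks correspond to the minimal nonempty $Y$ with $z_Y\in\mathcal OS_n$. These idempotents are rational, so the blocks are the same over every field of characteristic $p$. The products $ef$ correspond to the families.

Let $H_m$ be the degenerate affine Hecke algebra, with generators $x_a,s_a$. It maps to $C_{l,n}$ by
$$x_a\mapsto L_{l+a},\qquad s_a\mapsto(l+a,\,l+a+1),$$
where $L_q=\sum_{q'<q}(q',q)$. By Young's seminormal form, $V^{\lambda/\mu}$ has a basis indexed by the standard tableaux of its shape, on which $x_a$ acts by the number of the diagonal containing $a$.

A *factor* of $\lambda/\mu$ is an $H_m$-composition factor of the reduction to $\mathbb F$ of a $C_{l,n}$-lattice in $V^{\lambda/\mu}$. The formal character of this reduction is the sum of the residue sequences of the standard tableaux.

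*Linkage* is the equivalence relation on a family generated by having a common factor. A family is *connected* if it has at most one linkage class. Conjugating partitions preserves linkage, because it twists the factors by $x_a\mapsto-x_a$, $s_a\mapsto-s_a$.

The next lemma is known (compare [K, §2.1] and [EM2]).

**Lemma 2.1.** *Within a family, the $C_{l,n}$-composition factors of the reductions remain simple over $H_m$, and non-isomorphic ones remain non-isomorphic. Hence a nonempty connected family is a single block.*

*Proof.* We first show that $C_{l,n}$ is generated by $Z(\mathcal OS_l)$ and the image of $H_m$. Call $1,\dots,l$ small. An $S_l$-conjugacy orbit in $S_n$ is determined by:

* the permutation $w$ of $l+1,\dots,n$ obtained by deleting the small points from all cycles;
* the numbers $r_a$ of consecutive small points following $l+a$ in its cycle;
* the type of the nontrivial cycles consisting entirely of small points.

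Let $z\in Z(\mathcal OS_l)$ be the class sum of the last type. Then $zwL_{l+1}^{r_1}\cdots L_n^{r_m}$ is the orbit sum plus permutations moving fewer small points. Generation follows by induction.

On all reductions in one family, $Z(\mathcal OS_l)$ acts by the same character. This gives the first assertion. A central idempotent acts on $V^{\lambda/\mu}$ and on its composition factors by the same scalar, $0$ or $1$. This gives the second. ∎

### Crystal operators

Fix a residue $i$. We consider finite-dimensional $H_m$-modules over $\mathbb F$ on which the $x_a$ have eigenvalues in $\mathbb F_p$. Let $EM$ be the generalised $i$-eigenspace of $x_m$ on $M$, regarded as an $H_{m-1}$-module. Put $\varepsilon(M)=\max\{r:E^rM\ne0\}$.

Starred notions are obtained by twisting with the automorphism $x_a\mapsto x_{m+1-a}$, $s_a\mapsto-s_{m-a}$, which reverses residue sequences.

We use the following results of Kato, Grojnowski and Vazirani, in the form given in [K, Chapters 4, 5, 7 and 8]. Here $L$ and $N$ are simple.

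* **(H1)** The formal characters of the simple modules are linearly independent.
* **(H2)** There is exactly one simple $H_r$-module on which every $x_a$ has sole eigenvalue $i$. Its dimension is $r!$.
* **(H3)** If $\varepsilon(L)>0$, then $\tilde eL=\operatorname{soc}EL$ is simple and $\varepsilon(\tilde eL)=\varepsilon(L)-1$. For every $L$ there is a unique simple module $\tilde fL$ with $\tilde e\tilde fL\cong L$. We have $N\cong\tilde f^rL$ if $L$ embeds in $E^rN$, or if $\varepsilon(N)=r$ and $L$ is a composition factor of $E^rN$.
* **(H4)** If $\tilde e^*L\ne0$, then $\varepsilon(\tilde e^*L)\ge\varepsilon(L)-1$.
* **(H5)** If the residue sequences of $L$ have content $\beta$, then $\varepsilon(L)+\varepsilon^*(L)\ge2\beta_i-\beta_{i-1}-\beta_{i+1}$.

Statement (H4) follows from the shuffle lemma, since $L$ is a quotient of the module induced from $L(i)\boxtimes\tilde e^*L$. Statement (H5) is the inequality $\varphi_i^\Lambda(L)\ge0$ for the cyclotomic quotient with $\Lambda=\sum_j\varepsilon_j^*(L)\Lambda_j$.

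## 3. Counterexamples

**Lemma 3.1.** *Let a family $X$ be a disjoint union $Y\sqcup Y'$. Suppose that $S^\mu$ and $S^{\mu'}$ have no common modular composition factor whenever $\lambda/\mu\in Y$ and $\lambda'/\mu'\in Y'$. Then $Y$ is a union of blocks.*

*Proof.* Consider the right $\mathcal OS_l$-lattice $M=z_X\mathcal OS_n$. Its sublattices $M_Y=M\cap Mz_Y$ and $M_{Y'}=M\cap Mz_{Y'}$ satisfy
$$Mz_Y/M_Y\cong M/(M_Y\oplus M_{Y'})\cong Mz_{Y'}/M_{Y'}.$$
This module has finite length. Each of its composition factors occurs both in some $S^\mu$ from $Y$ and in some $S^{\mu'}$ from $Y'$. It is therefore zero. Thus $Mz_Y\subseteq M$, and so $z_Y\in M$. ∎

A $p$-core $\kappa$ is determined by the set $T$ of the largest beads on its runners. Up to translation, $T$ can be any complete residue system. In this section we allow a common translation of all bead positions and diagonal labels.

The partitions of weight one with core $\kappa$ are the $\kappa[t]$, for $t\in T$, obtained by moving the bead at $t$ to $t+p$. Their Brauer tree is a line, in the order of $T$ [JK, §6.3]. So two distinct such Specht modules share a composition factor only if their labels are consecutive in $T$. Lemma 3.1 gives the following.

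**Corollary 3.2.** *Let $t<t'<t''$ lie in $T$. Suppose that $\kappa[t]$ and $\kappa[t'']$ occur as $\mu$ in a family, but $\kappa[t']$ does not. Then the family is not a single block.*

For the rest of this section let $p\ge5$.

### Failure for $m\ge p+2$

Suppose that $T$ contains $t_1<\dots<t_5$ with $t_4\ge t_3+p$. Obtain $\lambda$ from $\kappa$ by the moves
$$t_1\to t_2+p,\qquad t_4\to t_5+p.\tag{3}$$
Then $\lambda$ is a $p$-core, so it is alone in its block. The shape $\lambda\setminus\kappa$ has one node on each diagonal in
$$J=(t_1,t_2+p]\cup(t_4,t_5+p].$$
Thus $\lambda$ contains $\kappa[t_1]$ and $\kappa[t_4]$. It does not contain $\kappa[t_3]$, because $t_3+p\notin J$. Corollary 3.2 gives a counterexample with
$$m=p+(t_2-t_1)+(t_5-t_4).$$

Every $m\ge p+2$ arises. Write $m-p=u+v$ with $u\in\{1,2\}$, $v>0$ and $p\nmid v$. Take $t_1=0$ and $t_2=u$. At most four residues of $t_4$ make $0,u,t_4,t_4+v$ fail to be distinct modulo $p$, so choose another residue. Choose $t_3>t_2$ in a fifth residue class, take $t_4$ sufficiently large in its class, and put $t_5=t_4+v$. Complete $T$ arbitrarily.

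**Example 3.3.** For $p=5$ and $T=\{0,1,4,7,8\}$ we get $\kappa=(2,2)$ and the $5$-core $\lambda=(7,3,2,1^4)$ of $16$. The Brauer tree for $S_9$ is
$$(7,2)\;-\;(6,3)\;-\;(3^3)\;-\;(2^3,1^3)\;-\;(2^2,1^5).$$
The partition $\lambda$ contains every vertex except the middle one.

### Failure for $7\le m\le p+1$

Here $p\ge7$. Put $a=m-5$, so that $2\le a\le p-4$. The six numbers
$$1-2p,\quad -p-2,\quad -p-1,\quad 0,\quad a,\quad p-3$$
are distinct modulo $p$. Complete them to a residue system $T$ using numbers in $[-p,-1]$, and let $t'$ be one of the added numbers.

Obtain a core $\kappa'$ from $\kappa$ by the moves $p-3\to p+a$, $0\to-1$ and $-p-2\to1-p$. Then
$$d_x(\kappa')-d_x(\kappa)=[p-3<x\le p+a]+[-p-2<x\le1-p]-[x=0].\tag{4}$$
In particular $|\kappa'|-|\kappa|=m$.

Consider the family in which $\mu$ and $\lambda$ have weight one, with cores $\kappa$ and $\kappa'$. The beads $-1$ and $-p$ of $\kappa'$ are largest on their runners. By (4),
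$$\kappa[0]\subseteq\kappa'[-1],\qquad\kappa[-p-1]\subseteq\kappa'[-p].$$
However, $d_0(\kappa[t'])=d_0(\kappa')+2$, so no partition of weight one with core $\kappa'$ contains $\kappa[t']$. Since $-p-1<t'<0$, Corollary 3.2 applies.

This proves the "only if" part of Theorem A.

### Proof of Theorem B

Take $t_j=j(wp+1)$ for $1\le j\le p$. The block of weight $w$ with this core $\kappa$ is a Rouquier block. Let $w_j(\mu)$ be the weight of $\mu$ on the runner of $t_j$.

The decomposition numbers of Rouquier blocks ([CT] for $w<p$, and [T] in general) have the following property. For each simple module $D$ in the block there are integers $0=v_0\le\dots\le v_{p-1}=w$ such that
$$[S^\mu:D]\ne0\ \Longrightarrow\ v_{j-1}\le w_1(\mu)+\dots+w_j(\mu)\le v_j\quad(1\le j<p).$$
In particular, if $w_3(\mu)=0$, then any composition factor of $S^\mu$ determines $w_1(\mu)+w_2(\mu)=v_2$.

Define $\lambda$ by (3). Every $\mu\subseteq\lambda$ in the Rouquier block has $w_3(\mu)=0$, since otherwise $\mu\supseteq\kappa[t_3]$. By Lemma 3.1, each value of $w_1+w_2$ defines a union of blocks. Every value $a\in\{0,\dots,w\}$ occurs: move $t_1$ to $t_1+ap$ and $t_4$ to $t_4+(w-a)p$. ∎

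## 4. Transporting factors

Now let $p$ be any prime. Fix a residue $i$, represented by an integer.

**Proposition 4.1.** *Let $L$ be a factor of $\lambda/\mu$.*

1. *If $1\le r\le k_i(\lambda)$, then $\tilde f^rL$ is a factor of $\nu/\mu$ for some $\nu$ obtained by adding $r$ nodes of residue $i$ to $\lambda$.*
2. *If $1\le r\le-k_i(\mu)$, then $(\tilde f^*)^rL$ is a factor of $\lambda/\nu$ for some $\nu$ obtained by removing $r$ nodes of residue $i$ from $\mu$.*

*Proof.* For (1), put $k=k_i(\lambda)$ and $N=n+r$, and let $\mathcal N$ be the set of partitions $\nu$ described there.

Let $\tau:KS_N\to KS_n$ delete all permutations outside $S_n$. This bimodule map is defined over $\mathcal O$ and sends $C_{l,N}$ to $C_{l,n}$.

Put $\theta_\nu=\chi^\nu(1)/|\nu|!$. On a symmetric group algebra, the coefficient of the identity is the functional $\sum_\nu\theta_\nu\chi^\nu$. Hence
$$\theta_\lambda\,\chi^\lambda(\tau(a)y)=\sum_{\nu\supseteq\lambda}\theta_\nu\,\chi^\nu(ay)\qquad(a\in KS_N,\ y\in z_\lambda KS_n).\tag{5}$$

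*Step 1: an integral element.* Let $e\in\mathcal OS_n$ be the block idempotent of $\lambda$, and let $e'\in\mathcal OS_N$ be that of the members of $\mathcal N$.

Every shape in the family belonging to $ee'C_{n,N}$ consists of $r$ non-adjacent $i$-nodes. By (H2) and Lemma 2.1, all the corresponding modules reduce to one and the same simple module. So a primitive idempotent $\rho\in ee'C_{n,N}$ has rank one on $V^{\nu/\lambda}$ for each $\nu\in\mathcal N$. Define
$$g=\rho\prod_{n<q\le N}(L_q-i)^{k-r}\prod_{n<q<q'\le N}\big((L_q-L_{q'})^2-1\big)\in ee'C_{n,N}.$$
Then $\tau(g)$ is central in $\mathcal OS_n$.

*Step 2: $\tau(g)$ acts on $S^\lambda$ by a unit.* Let
$$G_\lambda(u)=\frac{\prod_y(u-y)}{\prod_x(u-x)},$$
where $x$ and $y$ run over the diagonals of the addable and removable nodes of $\lambda$, respectively. Kerov's form of the hook formula [Ke] says that
$$\theta_{\lambda+x}/\theta_\lambda=\pi_x:=\operatorname{Res}_{u=x}G_\lambda.$$
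Adding a node on diagonal $x$ multiplies $G_\lambda$ by $(u-x)^2/((u-x)^2-1)$. So, for a set $S$ of addable diagonals,
$$\frac{\theta_{\lambda+S}}{\theta_\lambda}=\prod_{x\in S}\pi_x\prod_{\{x,x'\}\subseteq S}\frac{(x-x')^2}{(x-x')^2-1}.$$

Let $A$ be the set of diagonals of the addable $i$-nodes. The symmetric polynomial in the definition of $g$ acts by a scalar on each $V^{\nu/\lambda}$. By (5) and the Cauchy–Binet formula, $\tau(g)$ acts on $S^\lambda$ by
$$\sum_{S\subseteq A,\ |S|=r}\ \prod_{x\in S}\pi_x(x-i)^{k-r}\prod_{\{x,x'\}\subseteq S}(x-x')^2=\det(M_{k-r+q+q'})_{0\le q,q'<r},$$
where $M_j=\sum_{x\in A}\pi_x(x-i)^j$.

Write $G_\lambda(u+i)=P/(QR)$. Here $P$ is the numerator, $Q=\prod_{x\in A}(u+i-x)$, and $R$ is the rest of the denominator. Modulo $p$ we have
$$Q=u^{|A|},\qquad P=u^{|A|-k}P_1,\qquad P_1(0)R(0)\ne0.$$
Thus $R$ is invertible in the local ring $\mathcal O[u]/(Q)$.

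By Lagrange interpolation, $M_j$ is the coefficient of $u^{|A|-1}$ in the representative of $u^jPR^{-1}$ of degree less than $|A|$. Consequently $M_j$ is integral, $M_{k-1}$ is a unit, and $M_j$ reduces to zero for $j\ge k$. The reduced matrix is therefore anti-triangular with nonzero anti-diagonal, so the determinant is a unit.

*Step 3: reduction.* Regard $L$ as a simple $C_{l,n}$-module, using Lemma 2.1. Let $I\subseteq C_{l,N}$ be the annihilator of $W=\bigoplus_{\nu\in\mathcal N}V^{\nu/\mu}$.

If $a\in I$, then $gaz_\mu$ kills every $S^\nu$ with $\nu\supseteq\lambda$. Indeed, $az_\mu$ does so for $\nu\in\mathcal N$, and $e'$ does so for the others. By (5), $\tau(ga)$ kills $V^{\lambda/\mu}$, and hence kills $L$. We obtain a well-defined map
$$(C_{l,N}/I)\otimes_{C_{l,n}}L\longrightarrow L,\qquad a\otimes v\longmapsto\tau(ga)v.$$
It is nonzero by Step 2.

Let $L'$ be a simple quotient of this nonzero tensor product. A lattice in $W$ is faithful for $C_{l,N}/I$, so no nonzero idempotent of this algebra kills its reduction. Hence $L'$ is a factor of $\nu/\mu$ for some $\nu\in\mathcal N$.

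The image of $L$ generates $L'$, so $L$ embeds in $eL'$. On $eL'$, the last $r$ Jucys–Murphy elements have sole eigenvalue $i$. Thus $L$ embeds in $E^rL'$, and (H3) gives $L'\cong\tilde f^rL$. This proves (1).

For (2), choose $q>n$ with $q\not\equiv\pm i\pmod p$. For $\nu\subseteq\lambda$, let $\nu^\vee$ be the image of the complement of $\nu$ in the $q\times q$ square under
$$(r_1,r_2)\mapsto(q+1-r_2,\ q+1-r_1).$$
This map preserves diagonals and exchanges addable and removable nodes, apart from two extra addable nodes of $\nu^\vee$ on the diagonals $\pm q$. So $k_i(\nu^\vee)=-k_i(\nu)$. The character of $\mu^\vee/\lambda^\vee$ is the reverse of that of $\lambda/\mu$. Now apply (1) and (H1). ∎

### Classes

Let $[\nu]$ be the set of partitions having the same nodes of residue $\ne i$ as $\nu$. The *corners* of $\nu$ are its addable and removable $i$-nodes. They depend only on $[\nu]$, and the members of $[\nu]$ are obtained by freely choosing which corners are present. There is a corner on diagonal $x\equiv i$ exactly when precisely one of $x-1,x$ is a bead.

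A *class* is an ordered pair $\omega=([\lambda],[\mu])$ with $D_x\ge0$ for all $x\not\equiv i$. Let $\sigma$ and $\sigma'$ be the numbers of corners of $\mu$ and $\lambda$. Let $c$ be the number of nodes that are corners of both, and put
$$\phi=\sigma+\sigma'-2c\ \ge\ |\sigma-\sigma'|.$$
A corner of $\mu$ on diagonal $x$ is common exactly when $D_{x-1}=D_{x+1}=0$.

**Lemma 4.2.** *Let $h\equiv\sigma$ and $h'\equiv\sigma'\pmod2$. The class $\omega$ contains a pair with $k_i(\mu)=h$ and $k_i(\lambda)=h'$ if and only if*
$$|h|\le\sigma,\qquad|h'|\le\sigma',\qquad h'-h\le\phi.$$

*Proof.* Choose any representatives $\mu,\lambda$. If an $i$-node lies in $\mu\setminus\lambda$, then its upper and left neighbours, where they exist, lie in both partitions, and its other neighbours lie in neither. So it is a common corner. Thus $\mu\subseteq\lambda$ exactly when every common corner present in $\mu$ is present in $\lambda$.

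We must choose $(\sigma-h)/2$ corners for $\mu$ and $(\sigma'-h')/2$ for $\lambda$. Given the first two inequalities, containment can be arranged exactly when $(\sigma-h)/2-(\sigma-c)\le(\sigma'-h')/2$. This is the third inequality. ∎

**Lemma 4.3.** *Two pairs in the same family and the same class are linked.*

*Proof.* First suppose that they have the same $\mu$. Removing all outer $i$-nodes gives the same pair $\lambda^-/\mu$ in both cases, and removes the same number $r$ of nodes. On either character, $E^{r+1}$ gives zero and $E^r$ gives $r!$ times the character of $\lambda^-/\mu$. By (H1) and (H3), $\tilde f^rL$ is a factor of both pairs for every factor $L$ of $\lambda^-/\mu$. The starred argument treats pairs with the same $\lambda$.

A common corner lying in a shape is an isolated node of that shape. So permuting the common corners, simultaneously in $\mu$ and $\lambda$, does not change the character.

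In general, first change $\mu$ in each pair, keeping $\lambda$ fixed, so that it contains as many non-common corners as possible. Use the same non-common corners in both pairs. Then permute common corners to make the two partitions $\mu$ equal. The first case now applies. ∎

Let $X$ be a family, and put $k=k_i(\mu)$ and $k'=k_i(\lambda)$. For $h\equiv k$ and $h'\equiv k'\pmod2$, let $X(h,h')$ be the possibly empty family with $k_i(\mu)=h$ and $k_i(\lambda)=h'$ in which $\mu$ and $\lambda$ have the same numbers of $j$-nodes as in $X$, for all $j\ne i$. By (2), raising $k_i$ by two removes one $i$-node.

**Proposition 4.4.** *Suppose that one of the following holds:*

* *(a) $h=k$ and $h'\ge|k'|$;*
* *(b) $h'=k'$ and $h\le-|k|$;*
* *(c) $(h,h')=(-k,-k')$, with $k'\le k$ and $kk'\ge0$.*

*If $X(h,h')$ is connected, then all pairs in $X$ whose classes meet $X(h,h')$ are linked.*

*Proof.* Say that $L$ *occurs in $\omega$ at $(h,h')$* if it is a factor of a pair in $\omega\cap X(h,h')$. By Lemma 4.3, it suffices to construct from such an $L$, independently of $\omega$, a simple module occurring in $\omega$ at $(k,k')$.

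In cases (a) and (b), Proposition 4.1 does this, with $r=(h'-k')/2$ and $r=(k-h)/2$ respectively.

For (c), note that by (H1) the operators $\tilde e$ and $\tilde e^*$, when nonzero, also preserve occurrence in $\omega$. They change $(h,h')$ by $(0,2)$ and $(-2,0)$.

Suppose first that $k\le0$, so that $h'\ge h\ge0$. Put $a=\varepsilon(L)$. By Proposition 4.1,
$$L_1=\tilde f^{\,h'+2a}\tilde e^{\,a}L$$
occurs at $(h,-h'-2a)$, and $\varepsilon(L_1)=h'+2a$. By (H5), $\varepsilon^*(L_1)\ge h$. So $L_2=(\tilde e^*)^hL_1$ occurs at $(-h,-h'-2a)$. By (H4), $\varepsilon(L_2)\ge h'+2a-h\ge a$. Hence $\tilde e^aL_2$ occurs at $(-h,-h')$, as required.

If $k'\ge0$, exchange starred and unstarred operators, and exchange $h$ with $-h'$. ∎

## 5. A minimal disconnected family

Fix $p$ and suppose that some family is disconnected. Choose such a family $X$ with $m$ minimal and, subject to that, $l$ minimal. By Lemma 2.1, Theorem A will follow once we show that $p\ge5$ and $m\ge7$.

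**Lemma 5.1.** *If $b_j=0$, then $k_j(\mu)=k_j(\lambda)\ge0$. Moreover, $\beta$ is not a multiple of $\delta$.*

*Proof.* Take $i=j$ and suppose that $k=k'<0$. The family $X(-k,-k)$ has the same $m$ and smaller $l$, so it is connected. It meets the same classes as $X$, by Lemma 4.2. Then $X$ is connected by Proposition 4.4(c), a contradiction.

Suppose that $\beta$ is a multiple of $\delta$. Clearly $m>0$. All $k_j$ are now nonnegative. A core cannot have both an addable and a removable $j$-node, so the core of $\mu$ and $\lambda$ is empty.

By Proposition 4.4(a) with $h'=k'+2$, for each $j$ all pairs having an outer $j$-node are linked. Every pair has some outer node, so it remains to link different residues.

If $n\ge2p$, use the pairs $(n-a,1^a)/(l)$ for $1\le a<p$. They have outer nodes of residues $-a-1$ and $-a$.

If $n=p$, then $l=0$ and $\lambda$ runs over the hooks $(p-a,1^a)$. Consecutive hooks have outer nodes of a common residue.

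In both cases $X$ is connected, a contradiction. ∎

Now let $i$ be any residue with $b:=b_i=k-k'>0$.

We cannot have $k'<0<k$. Otherwise, take $X(k,-k')$ if $k\ge-k'$, and $X(-k,k')$ if not. This family has smaller $m$ and, by Lemma 4.2, meets the same classes as $X$. Proposition 4.4 would make $X$ connected.

So $k\le0$ or $k'\ge0$. Put $t=\min(|k|,|k'|)$ and define
$$(s,s',X')=\begin{cases}(t+2,\ t+b,\ X(k-2,k'))&\text{if }k\le0,\\(t+b,\ t+2,\ X(k,k'+2))&\text{if }k'\ge0.\end{cases}$$
Note that
$$s+s'=b+2t+2.\tag{6}$$
Let $X_1\subseteq X$ consist of the pairs with $\phi\ge b$. Let $X_2\subseteq X$ consist of those with $\sigma\ge s$ and $\sigma'\ge s'$.

**Proposition 5.2.** *The family $X$ has exactly two linkage classes, namely $X_1$ and $X_2$. In particular these sets are nonempty and disjoint. Moreover, $X'\ne\emptyset$ and $2\le b\le\beta_i$.*

*Proof.* We have $\phi\equiv b\pmod2$. By Lemma 4.2, a pair lies in $X_1$ exactly when its class meets $X(-k,-k')$, and in $X_2$ exactly when its class meets $X'$. Both of these families have smaller $m$. By Proposition 4.4, each of $X_1$ and $X_2$ lies in one linkage class.

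A pair outside $X_2$ has one of $\sigma,\sigma'$ equal to $t$ and the other at least $t+b$. It therefore lies in $X_1$. So $X=X_1\cup X_2$, and the first assertion follows because $X$ is disconnected. In particular $X'\neq\emptyset$.

If $b=1$, parity would give $X=X_1$. Finally, the shapes in the nonempty family $X(-k,-k')$ have $\beta_i-b$ nodes of residue $i$. ∎

## 6. The case $p\ge5$, $m\le6$

Put $B_j=\beta_{j-1}+\beta_{j+1}$. Applying Proposition 5.2 to every residue gives
$$\beta_j=1\Rightarrow B_j\ge2,\qquad\beta_j=2\Rightarrow B_j\ne3.\tag{7}$$

The $b_j$ sum to zero and are not all zero, so we may choose $i$ with $b_i>0$. Then $\beta_i\le B_i\le2\beta_i-2$ and $\beta_i+B_i\le6$. Hence $b=\beta_i=B_i\in\{2,3\}$.

By (7), and up to conjugation, $(\beta_{i-1},\beta_i,\beta_{i+1})$ is one of
$$(0,2,2),\qquad(0,3,3),\qquad(1,2,1).$$

Call an $i$-node of a shape *buried* if it is neither inner nor outer. If a pair has no buried node, then its class contains a pair whose shape has no $i$-nodes. Lemma 4.2 then gives $\phi\ge B_i=b$, so the pair lies in $X_1$.

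Fix $\lambda/\mu\in X_2$. It has a buried node $y$. The shape contains a neighbour above or to the left of $y$, and a neighbour below or to the right of $y$. The upper and right neighbours have residue $i+1$, and the other two have residue $i-1$.

**Case 1: $\beta_{i-1}=0$.** The shape contains the node above $y$, the node $z$ to the right of $y$, and hence the $(i+2)$-node above $z$. By (7) and $m\le6$, we have $\beta_i=\beta_{i+1}=\beta_{i+2}=2$ and all other $\beta_j=0$.

The node $z$ is outer. Indeed, a node below it would force an $(i-1)$-node in the shape, and a node to its right would force an $(i+3)$-node.

Since $b_{i+1}=0$, Lemma 5.1 shows that $\lambda$ also has an addable $(i+1)$-node. Move $z$ there. The new pair is linked to $\lambda/\mu$, by Lemma 4.3 for the residue $i+1$. Its two $(i+1)$-nodes lie on different diagonals, so it has no buried node and lies in $X_1$. This is a contradiction.

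**Case 2: $(1,2,1)$, with $\beta_{i-2}=\beta_{i+2}=0$.** The node $y$ is the middle of three nodes in a row or in a column. The last of these, $z$, is outer, because the shape has no nodes of residue $i\pm2$ and only one of each residue $i\pm1$.

Since $b_{i\pm1}=0$, we can again move $z$ to an addable node of the same residue. The resulting linked pair has no buried node, a contradiction.

**Case 3: $(1,2,1)$, with $\beta_{i+2}>0$ (up to conjugation).** By (7) and $m\le6$, we get $\beta_{i+2}=\beta_{i+3}=1$ and then $i+4\equiv i-1$. Thus $p=5$, and $\beta_j=1$ for all $j\ne i$. Also $s=s'=t+2$.

Obtain $\nu$ from $\mu$ by increasing by $p$ the largest bead congruent to $i-1$ or $i$. This creates a corner on a new diagonal and destroys at most one corner. So the class $([\nu],[\mu])$ has $\sigma'\ge\sigma\ge t+2$ and $\phi>0$. By parity, $\phi\ge2=b$. By Lemma 4.2 this class meets $X_1\cap X_2$, a contradiction.

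Hence $m\ge7$ if $p\ge5$.

## 7. The case $p\le3$

**Lemma 7.1.** *Let $p\le3$, and suppose that the shape of $\lambda/\mu$ contains every residue. Then there is a partition $\nu$ with $\mu\subseteq\nu\subseteq\lambda$ such that $\nu\setminus\mu$ or $\lambda\setminus\nu$ has content $\delta$.*

*Proof.* Suppose first that some maximal interval $(x,y]$ on which $D>0$ has length at least $p$. Assume that no rim $p$-hook supported on these diagonals can be added to $\mu$ or removed from $\lambda$. By (1), the numbers $\eta_z=D_{z+1}-D_z$ then satisfy $\eta_z\le\eta_{z+p}$ for $x\le z\le y-p$.

So $D_{z+p}-D_z$ is weakly increasing for $x\le z\le y+1-p$. But it is positive at the left endpoint and negative at the right endpoint. This contradiction shows that a suitable rim hook exists.

Otherwise every component of the shape is a single node or, if $p=3$, a domino. If all are single nodes, take one of each residue. If not, take a domino together with a node of the third residue. That node lies in another component and is inner or outer. ∎

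Assume now that $p\le3$. Choose $i$ with $\beta_i$ maximal. After conjugating if necessary, $d:=\beta_{i-1}$ is minimal. By Lemma 5.1, $\beta_i>d$. Put
$$v=\beta_{i+1}-d,\qquad a=\beta_i-\beta_{i+1},$$
so that $v=0$ if $p=2$. Then $b=2a+v>0$, and the inequality $b\le\beta_i$ becomes
$$a\le d.\tag{8}$$

Say that a class has *level* $(h,h')$ if, for every $j\ne i$, its partitions $\mu$ and $\lambda$ have respectively $h$ and $h'$ more $j$-nodes than those in $X$. Call a class *large* if $\sigma\ge s$ and $\sigma'\ge s'$.

**We will construct a large class of level $(0,0)$ with $\phi\ge b$.** By Lemma 4.2 such a class meets $X_1\cap X_2$, contradicting Proposition 5.2.

### Operations on classes

From now on, a *row* is a set of bead positions $\{x-1,\dots,x+p-2\}$ with $x\equiv i$. Rows are ordered by $x$. The *load* of a row is its number of beads in $\{x-1,x\}$.

The set $[\nu]$ is determined by the loads and, if $p=3$, by which third positions are occupied. Corners correspond to rows of load one. We use three operations.

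* **Transfer.** Move one unit of load between two rows $j$ apart, keeping all loads in $\{0,1,2\}$. We move it forwards in $\lambda$ or backwards in $\mu$. On a suitable representative this moves a bead by $jp$, so it raises the level of $\lambda$, or lowers that of $\mu$, by $j$. It increases $D$ on the intervening diagonals. It therefore destroys every common corner in the two rows and between them, and creates none.

* **Lowering.** Suppose that a class is large and that $\mu$ has positive level. Choose the representative with $k_i(\mu)=-s$. Since $X_2\ne\emptyset$, there is also a partition of level zero with $k_i=-s$. So our representative has positive weight. Remove a rim $p$-hook from it. This lowers the level of $\mu$ by one, keeps the class large, and creates no common corner.

* **Interchange.** Suppose that $\mu$ and $\lambda$ have equally many beads in every row. Interchange two adjacent rows in both partitions. If the earlier row had $n_1$ beads and the later had $n_2$, both levels change by $n_1-n_2$. The numbers $\sigma,\sigma',c$ do not change.

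### A starting class

The shapes in $X'\ne\emptyset$ contain every residue at least $d$ times, and their classes are large. Apply Lemma 7.1 $d$ times, each time deleting the piece of content $\delta$ from the shape. This does not change $k_i(\mu)$ or $k_i(\lambda)$, whose absolute values are $s$ and $s'$. We obtain a large class of level $(d-g,-g)$ for some $g\ge0$.

Among all large classes with a level of this form, choose one with $g$ maximal. We allow $g>d$.

In any class of level $(d-g,-g)$, the function $D$ vanishes on the diagonals congruent to $i-1$. By (1), $\mu$ and $\lambda$ have equally many beads in each row, and $D_{x+1}\ge0$ is the load of $\mu$ minus that of $\lambda$.

Record a row by its states in $\mu$ and in $\lambda$, writing the load and marking an occupied third position by $\bullet$. For $p=3$ the possible types are
$$(2^\bullet,2^\bullet),\ (2,2),\ (2,1^\bullet),\ (1^\bullet,1^\bullet),\ (1,1),\ (1,0^\bullet),\ (0^\bullet,0^\bullet),\ (0,0).\tag{9}$$
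For $p=2$ they are $(2,2),(1,1),(0,0)$. Counting the rows with unequal loads shows that **every class of such a level has $\phi=v$**.

By maximality of $g$, the numbers of beads in the rows of our class are weakly decreasing. After interchanging rows with equally many beads, we may assume that the types appear in the order listed. By (6),
$$c=\tfrac12(\sigma+\sigma'-v)\ge t+1+a\ge1.\tag{10}$$

The common corners occupy consecutive rows, which we number $1,\dots,c$. The partition $\lambda$ has positive load in every row up to $c$, and load zero afterwards. Below, $\sigma,\sigma',c$ denote the values for this starting class.

Let $A_j$ be the transfer in $\lambda$ from row $c+1-j$ to row $c+1$, with $A_0$ doing nothing. It does not decrease the number of corners of $\lambda$, and it leaves $\max(c-j,0)$ common corners.

### Case 1: $g\ge d$

First raise both levels by $g-d$ using interchanges, as follows. If some row has exactly one bead, move the last such row forwards past $g-d$ empty rows. Otherwise $p=3$, and we move the first row with two beads backwards past $g-d$ full rows.

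There is now an index $c'\in\{c-1,c\}$ such that $\lambda$ has positive load in all rows up to $c'$ and load zero in row $c'+1$. With at most one exception, the common corners occupy consecutive rows ending at $c'$.

If $d>0$, transfer in $\lambda$ from row $c'+1-d$ to row $c'+1$. The result is large, has level $(0,0)$, and has at most $\max(c-d,1)$ common corners. By (6) and (8),
$$\phi\ge\min(v+2d,\ s+s'-2)\ge b.$$

### Case 2: $g<d$ and $\sigma\ge s+2$

Here $c\ge2$. Put $j=\min(d-g,c-1)$. Apply $A_g$, and transfer in $\mu$ from row $j+1$ to row $1$. The partition $\mu$ loses two corners, so the class stays large. At most $\max(c-g-j-1,0)$ common corners remain.

If none remain, lower $\mu$ until its level is zero. Then $\phi\ge s+s'\ge b$.

Otherwise $j=d-g$, the level is already $(0,0)$, and
$$\phi\ge(\sigma-2)+\sigma'-2(c-d-1)=v+2d\ge b.$$

### Case 3: $a\le g<d$ and $\sigma=s$

Apply $A_g$, and lower $\mu$ until its level is zero. Neither partition ends with fewer corners than it started with. Hence
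$$\phi\ge\min(v+2g,\ s+s')\ge b.$$

### Case 4: $g<a$ and $\sigma=s$

Since $\sigma\equiv s\pmod2$, this is the only remaining case. Note that $a\ge1$.

*First suppose that $k'\ge0$.* Take a pair in $X_1$. It is not in $X_2$, so its partition $\lambda$ has exactly $t$ corners. Apply Lemma 7.1 $d$ times to this pair, and let $g_1$ be the number of steps that shrink $\lambda$.

The resulting class has level $(d-g_1,-g_1)$, so it has $\phi=v$. Its partition $\mu$ has at least $k=t+b=s$ corners. Its partition $\lambda$ therefore has at least $s-v=t+2a\ge s'$ corners. The class is large, so $g_1\le g$.

On the other hand, removing a set of content $\delta$ changes the loads in at most two rows. It thus creates at most two corners. Hence $g_1\ge a$, contradicting $g<a$.

*So $k\le0$*, and $\sigma=s=t+2$. By (10) and $c\le\sigma$, we have $a=1$, $g=0$ and $c=\sigma$. In particular $b=v+2$ and $d\ge1$.

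It suffices to lower the level of $\mu$ by one while destroying a common corner and keeping $\sigma,\sigma'$ unchanged. Further lowering then reaches level $(0,0)$ with $\phi\ge v+2$.

The representative $\mu$ with $k_i(\mu)=-s$ has positive weight, and all its corners are present. Its loads are weakly decreasing, so on the runners $i-1$ and $i$ no vacant position precedes a bead. Therefore $p=3$, and some row with vacant third position is immediately followed by one with occupied third position.

There are no rows of type $(1,0^\bullet)$, because $c=\sigma$. By (9), one of the following holds.

* The two rows have $\mu$-states $2$ and $1^\bullet$. Move the bead of $\mu$ in the third position back one row. The loads do not change, and the common corner in the later row is destroyed.
* The two rows have types $(1,1)$ and $(0^\bullet,0^\bullet)$. Interchange them, which does not change the level. Then transfer the unit of load in $\mu$ back one row. This destroys a common corner and preserves $\sigma$ and $\sigma'$.

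In every case we have obtained a contradiction. So all families are connected when $p\le3$. Together with §§3 and 6, this proves Theorem A. ∎
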